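# Activated scaling at every disorder strength in the contact process with correlated impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional contact process with binary, long-range correlated bond disorder has an infinite-randomness critical point, however weak or dilute the impurities are. For correlations decaying as $|x|^{-\gamma}$ with $0<\gamma<1/5$, the logarithm of the critical lifetime of $L$ sites grows as $L^{1-\gamma/2}$. After rescaling, it converges in law to the largest rise of a fractional Brownian motion. The strength and concentration of the impurities enter only through one positive scale factor. The correlation length exponent is $2/\gamma$, and the critical density lies between two negative powers of $\ln t$. The proof constructs an effective potential for the contact process and shows that rare regions prevent its fluctuations from vanishing.

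## I. Introduction

Transitions from an active state into an absorbing one are basic examples of critical behavior far from equilibrium. In clean systems they generically belong to the directed percolation class, whose standard representative is the contact process [1]. In low dimensions this class violates the Harris criterion [2], so quenched impurities should change the transition. The criterion does not say what replaces it, or whether the answer depends on the amount of disorder.

For strong disorder, the renormalization group of Hooyberghs, Iglói and Vanderzande [3] predicts the infinite-randomness fixed point that Fisher found in the quantum Ising chain [4]. Vojta and Dickison [5] gave Monte-Carlo evidence that the resulting activated scaling is universal and extends to weak disorder. Hoyos [6] supported this with a modified renormalization scheme, while other simulations found disorder-dependent exponents [7]. The classical rigorous results [8] concern survival, extinction and growth away from criticality.

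The same question arises when the disorder correlations decay as $|x|^{-\gamma}$ with $\gamma<1$. Rieger and Iglói [9] obtained the exponents $\psi=1-\gamma/2$ and $\nu_\perp=2/\gamma$ for the Ising chain, where a random potential can be read off from the couplings. The second value is that of Weinrib and Halperin [10]. Ibrahim, Barghathi and Vojta [11] studied the contact process with such disorder by scaling arguments and simulations.

Here we prove activated scaling, with these exponents and a universal limit law, for the contact process at **every** disorder strength. We know of no earlier proof that covers arbitrarily weak bounded disorder. We use the binary distribution of Ref. [5], but we place the impurities on bonds and correlate them, with $\gamma<1/5$. Weak *uncorrelated* disorder is not settled here.

Section II defines the model and states the result. Section III constructs the effective potential in an arbitrary environment. Section IV determines its fluctuations and proves the theorem. Section V discusses the scope of the argument.

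## II. Theory

### A. Contact process with correlated disorder

Each infected site of $\mathbb Z$ recovers at rate 1. Infection crosses the bond $(x,x+1)$ at rate $\lambda_x$ in either direction. Let $W$ be standard two-sided fractional Brownian motion with Hurst index $H=1-\gamma/2$, and put $g_x=W(x+1)-W(x)$. We set

$$
\lambda_x=\begin{cases}\lambda,& g_x+h>0,\\ c\lambda,& g_x+h\le0,\end{cases}\qquad 0<c<1. \tag{1}
$$

The threshold $h$ fixes the impurity concentration $p\in(0,1)$. The correlations of $g$ and of the rates decay as $|x|^{-\gamma}$. We write $\mathbb P,\mathbb E$ for the disorder and $\Pr$ for the dynamics.

Let $\rho(t)$ be the averaged density starting from the full lattice, and $P_s(t)$ the averaged survival probability of one seed. They are equal by self-duality. The dirty critical point $\lambda_c$ is the infimum of the $\lambda$ with $P_s(\infty)>0$. If $\lambda_c^0$ is the clean critical rate, then $\lambda_c^0\le\lambda_c\le\lambda_c^0/c$.

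### B. Activated scaling

Let $\tau_L$ be the mean lifetime of $L$ consecutive sites, isolated and initially all infected. Let $T_L$ be the mean time that a permanent source at $0$ needs to infect $L$. Both depend on the disorder realization.

**Theorem.** *Let $0<\gamma<1/5$, $0<p<1$ and $0<c<1$, and set $\lambda=\lambda_c$. There are positive constants $\sigma,\delta,C$ with the following properties.*

*(i) Fix $\theta\in\mathbb R$ and replace $h$ by $h+\theta L^{H-1}$. With $X(s)=W(s)+\theta s$, as $L\to\infty$,*

$$
\frac{(\ln\tau_L,\ \ln T_L)}{\sigma L^H}\ \Longrightarrow\ \Big(\max_{0\le s\le s'\le1}[X(s')-X(s)],\ \max_{0\le s\le s'\le1}[X(s)-X(s')]\Big). \tag{2}
$$

*(ii) At the critical point, for large $t$,*

$$
C^{-1}(\ln t)^{-1/H}\le\rho(t)=P_s(t)\le C(\ln t)^{-\delta}. \tag{3}
$$

The case $\theta=0$ gives $\psi=1-\gamma/2$ and an infinite dynamical exponent. The critical window has width $L^{-\gamma/2}$, so the finite-size correlation length exponent is $\nu_\perp=2/\gamma$.

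### C. Rare regions

We need only off-critical facts about the clean process [12]. For large $m$,

$$
\begin{aligned}
\lambda>\lambda_c^0:&\quad \ln\tau_m\ge m/C,\quad \ln T_m\le C\ln m,\\
\lambda<\lambda_c^0:&\quad \ln T_m\ge m/C,\quad \ln\tau_m\le C\ln m.
\end{aligned}\tag{4}
$$

Since $c<1$, at least one of $\lambda_c>\lambda_c^0$ and $c\lambda_c<\lambda_c^0$ holds. A long homogeneous stretch of the corresponding type is therefore a deep trap or a high barrier.

A sample of length $N$ contains such stretches of length roughly $(\ln N)^{1/\gamma}$. Our potential will be additive up to errors of order $(\ln N)^5$. Comparing these two sizes leads to the condition $\gamma<1/5$.

## III. Effective potential

### A. Method and overview

The environment is fixed throughout this section. We first prove inequalities that replace the decimation rules of Ref. [3]. We then apply them at successive scales around a single point.

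We use the graphical representation by Poisson arrows and recovery marks [12]. Its law is invariant under time reversal. Two infection paths that exchange their order must meet. After a cluster or a leftmost path has been explored, the unexamined marks are still independent Poisson processes, as in oriented percolation [13]. We call these marks *fresh*.

A *word* is a finite alternating string of sites and bonds, called its *letters*. A *cut* is a position between letters or at either extremity. The *ends* of a word are the site before its first bond and the site after its last bond.

Let $\tau(w)$ be the mean lifetime on the sites of $w$, starting with all infected. Let $T(w)$ be the mean time for a source at one end to infect the other. By time reversal, it does not depend on the direction. Put

$$
A=\ln(\tau\vee1),\qquad B=\ln(T\vee1),\qquad \Gamma=A\vee B,
$$

where $\vee$ denotes the maximum. These quantities cannot decrease when a word is enlarged.

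Consider words with at most $n$ letters, recovery rates in $[e^{-n},1]$ and infection rates in $[e^{-n},\Lambda]$, where $n\ge e^\Lambda$ and $\Lambda\ge1$. Then $A,B=O(n^2)$. Set $\varepsilon=C\ln n$, with $C$ depending only on $\Lambda$. The symbol $\approx$ means equality up to $O(\varepsilon)$.

Survival probabilities from the full state are submultiplicative in time. Hence

$$
\Pr(\text{extinct by }t)\le t/\tau,\qquad \Pr(\text{alive at }2j\tau)\le2^{-j}. \tag{5}
$$

The same bounds hold for crossings, with $T$ in place of $\tau$.

### B. Gluing inequalities

Fix a reference word $\Omega$. The *activity* of a site is the largest $\ln t$ for which a seed there survives in $\Omega$ until time $t$ with probability at least $1/(4n)$.

For a bond $(u-1,u)$, consider paths to its right that start at $u$ before time $0$, or at the right end of $\Omega$ at any time. Call the bond *blocked* until $t$ if no such path crosses it during $(0,t]$. The *passivity* of the bond is the largest $\ln t$ for which this event, or its mirror image, has probability at least $1/(4n)$.

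Both levels are nonnegative. Define

$$
x\oplus_a y=x+y-\min(x,y,a)=\max(x,\ y,\ x+y-a).
$$

**Lemma 1.** *Let $w=w_1w_2$ and $\Omega$ be subwords of a common word.*

*(a) Both $A(w_1)+A(w_2)$ and $B(w_1)+B(w_2)$ are at most $A(w)+B(w)+\varepsilon$.*

*(b) If the cut borders a site of activity at least $a$, then $B(w)\le B(w_1)\oplus_aB(w_2)+\varepsilon$. If it borders a bond of passivity at least $a$, the same holds for $A$. In particular, $A$ and $B$ are subadditive up to $\varepsilon$ at every cut.*

*(c) Let $I'\subset I\subset\Omega$ and $a\ge0$. If all sites of $I\setminus I'$ have activity at most $a$, then $A(I)\le A(I')\vee a+\varepsilon$. The same holds for $B$, with bonds and passivity.*

*Proof of (a).* Take $t=2je^{A(w)}$ with $j=Cn^2$. Cover $[0,2T(w)]$ by $m=\lceil2T(w)/t\rceil$ windows of length $t$. With probability at least $3/4$, no path in $w$ lasts through a whole window. A crossing of $w$ then crosses both $w_1$ and $w_2$ within two consecutive windows. These two events are independent, so (5) gives

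$$
\tfrac14\le \frac{4mt^2}{T(w_1)T(w_2)}.
$$

This proves the bound on $B(w_1)+B(w_2)$ if $B(w)\ge A(w)$. Otherwise monotonicity suffices.

For lifetimes take $t=2je^{B(w)}$ and cover $[0,2\tau(w)]$. With probability at least $3/4$, every window contains crossings in both directions. These join any two paths that last through that window. Extinction therefore requires two consecutive windows through which neither $w_1$ nor $w_2$ carries a path. The same calculation applies.

*Proof of (b) for crossings.* Write $T_i=e^{B(w_i)}$ and $t=\min(T_1,T_2,e^a)$. Let $v$ be the site at the cut. A seed at $v$ does one of the following with probability at least $1/(12n)$: it reaches the left end of $w$ by time $t$, it reaches the right end by time $t$, or it survives between the ends until $t$.

In the first two cases, wait until $v$ is infected from the opposite end. This gives $T(w)\le Cn(T_1\vee T_2)$, which suffices.

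In the third case, concatenate a path of duration $s/2$ with a time-reversed one. This shows that

$$
\Pr[(v,0)\to(v,s)]\ge(12n^2)^{-2}\qquad(s\le t).
$$

Assume $T_1\ge T_2$, and reset the clock when the source first infects $v$. Choose $t_*$ uniformly in $[0,3T_2]$. Let $s$ be the last departure time from $v$ of a crossing of $w_2$ completed by $t_*$.

By time reversal, $t_*-s$ is distributed as a crossing time. Thus $s\in[0,t]$ with probability at least $t/(6T_2)$. The marks before $s$ are fresh. An attempt of total duration $5T_1$ therefore succeeds with probability at least $t/(Cn^4T_2)$. Now apply (5).

*Proof of (b) for lifetimes.* Write $\tau_i=e^{A(w_i)}$ and $t=\min(\tau_1,\tau_2,e^a)$. By reflection, assume that the bond $(u-1,u)$ is passive with respect to paths on its right. We explore two clusters:

- $\mathcal C_1$ is the forward cluster in $w_1$ of all sites at a time $t_1$. Let $s_1$ be its last time at $u-1$.
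- $\mathcal C_2$ is the backward cluster in $w_2$ of all sites at a time $t_2$. Let $s_2$ be its earliest time at $u$.

Explore the side with the larger $\tau_i$ first. Then choose $t_2$ uniformly in $[s_1,s_1+3\tau_2]$, or $t_1$ uniformly in $[s_2-3\tau_1,s_2]$, as appropriate. With probability at least $t/[C\min(\tau_1,\tau_2)]$, each $\mathcal C_i$ lasts at most $2\tau_i$ and $0<s_2-s_1\le t$.

All of this fits into a fixed window of length $C(\tau_1\vee\tau_2)$. Precede that window by a period of length $2\tau_2$.

Keep the fresh marks and replace the examined ones by independent copies. In this completed configuration, require that $w_2$ carries no path through the initial period, and that the bond is blocked from $s_1$ until $s_1+t$. Both events are decreasing. By the Harris-FKG inequality, their joint probability is at least $1/(8n)$.

Suppose that a path in $w$ nevertheless lasts through the entire period. If it is in $w_1$ at time $s_1$, its current stay there began either before $t_1$ or at $u-1$. In the second case it meets the path of $\mathcal C_1$ leading to $(u-1,s_1)$. In both cases it joins $\mathcal C_1$, so it cannot leave $w_1$ again, and it dies.

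The path is thus in $w_2$ at time $s_1$. By the reversed argument it is in $w_1$ at time $s_2$. Its stay in $w_2$ began at $u$ before $s_1$, and avoids $\mathcal C_2$ by the definition of $s_2$. It therefore crosses the blocked bond using only fresh marks, a contradiction. By (5), $\tau(w)\le Cn\tau_1\tau_2/t$.

*Proof of (c).* Take $t=2e^a$ and add the missing letters one at a time.

Suppose site $j$ is added on the left. Explore the old process from the full state, and let $s$ be its last time at $j+1$. At time $s$ the enlarged process has no extra particle to the right of $j$, since any path from $j$ to such a particle meets the old path to $(j+1,s)$. A path that outlives the old cluster must therefore start from $(j,s)$ and use fresh marks.

So the lifetime increases by more than $t$ with probability at most $1/(4n)$. A union bound and (5) give $\tau(I)\le C[\tau(I')+nt]$.

For crossings, put the source at the right end and add the bond $(j-1,j)$ on the left. Condition on the leftmost path by which $j$ is first infected. The marks to its right and after its arrival are fresh. Resample the others.

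Any path that starts earlier at $j$ and is alive at the arrival time must meet this leftmost path. At that time the actual infected set therefore contains the set produced, in the resampled configuration, by sources at both ends. The next bond consequently takes longer than $t$ to cross with probability at most $1/(4n)$. Sum over the added bonds, and reverse direction for additions on the right. ∎

Lemma 1 is symmetric under $A\leftrightarrow B$. We call this exchange *duality* below.

### C. One side of a cut

Read a word $\Omega$ from one extremity and label its cuts $0,1,2,\dots$. Write $A(y,z)$ for the subword between two cuts and $A(z)=A(0,z)$, and likewise for $B$ and $\Gamma$.

A subword $(y,z)$ is a *record* if $A(y,z)>A(y)$ or $B(y,z)>B(y)$. The *rank* $r(z)$ is the largest number of disjoint records in $(0,z)$. The rank of a concatenation is at most the sum of the two ranks plus one.

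We probe words with a bond $\mathsf J$ of infection rate $e^{-M}$ and a site $\mathsf S$ of recovery rate $e^{-M}$. A letter of rate 1 is inserted when needed for alternation. Define

$$
P(z)=B(\mathsf J(0,z))-M,\qquad Q(z)=A(\mathsf S(0,z))-M.
$$

Any $M$ between $\Gamma(\Omega)$ and $n$ is allowed, chosen separately for each probe. Both functions are nondecreasing, with $0\le P\le B+\varepsilon$ and $0\le Q\le A+\varepsilon$.

**Lemma 2.** $\ \Gamma(z)=P(z)+Q(z)+O\big((1+r(z))\varepsilon\big)$.

*Proof.* Put $\alpha=A(z)$ and $\beta=B(z)$, and suppose $\Gamma(z)>0$. If $\alpha\le3\varepsilon$, set $a=0$. Otherwise let $a$ be the cut just before the first site of activity at least $\alpha-3\varepsilon$. By Lemma 1(c), this site lies in $(0,z)$, and

$$
A(a)\le\alpha-2\varepsilon,\qquad A(a,z)\ge\alpha-\varepsilon.
$$

In either case $r(a)<r(z)$. Define the cut $u$ dually.

For $y\in[a,z]$, apply Lemma 1(a,b) at $a$, with and without the probe. With $d(y)=(B(a,y)-\alpha)^+$, we obtain

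$$
P(y)\approx P(a)+d(y),\qquad B(y)\vee\alpha\approx B(a)\vee\alpha+d(y). \tag{6}
$$

Thus $B(y)\vee\alpha-P(y)$ is constant on $[a,z]$ up to $O(\varepsilon)$. Dually, so is $A(y)\vee\beta-Q(y)$ on $[u,z]$.

Let $z_*$ be the first cut with $\Gamma(z_*)\ge\min(\alpha,\beta)-10\varepsilon$, and put $z'=\max(a,u,z_*)$. Adding one letter changes only one of $A$ and $B$, so $z'<z$.

The quantity $\Gamma-P-Q$ changes by $O(\varepsilon)$ between $z'$ and $z$. For example, if $\alpha\ge\beta$, then both $P$ and $\Gamma-Q$ are constant there to that accuracy.

It remains to count the steps $z\mapsto z'$. If $z'$ equals $a$ or $u$, the rank drops. Otherwise put $\Gamma_0=\Gamma(z'-1)$, so that $\alpha,\beta>\Gamma_0+10\varepsilon$. Consider the first cut at which $\Gamma$ exceeds $\Gamma_0+3\varepsilon$. By duality, assume that $A$ does so.

Lemma 1(c) gives a cut $b\ge z'-1$ bordering a site of activity greater than $\Gamma_0+2\varepsilon$, with $B(b)\le\Gamma_0+3\varepsilon$. By Lemma 1(b),

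$$
\beta\le B(b)\vee B(b,z)+2\varepsilon.
$$

Hence $(b,z)$ is a record, and $r(z'-1)<r(z)$. The rank therefore drops at least every second step. We stop when $\Gamma=0$, where $P,Q=O(\varepsilon)$. ∎

### D. Joining two words

**Lemma 3.** *Join a left word $w'$ to a right word $w$. Read both from the junction, and use primes for the left one. If $r$ is one plus the sum of their ranks, then*

$$
\begin{aligned}
A(w'w)&=\max(A',\ A,\ Q'+Q)+O(r^2\varepsilon),\\
B(w'w)&=\max(B',\ B,\ P'+P)+O(r^2\varepsilon).
\end{aligned}\tag{7}
$$

*Proof.* Let $\kappa=Cr\varepsilon$ bound the errors in Lemma 2. For cuts $x\le0\le z$, write $\alpha',\beta',P',Q'$ for the values at $x$ and $\alpha,\beta,P,Q$ for those at $z$. We prove

$$
B(x,z)\le\max(\beta'+f,\ \beta+f,\ P'+P+e), \tag{8}
$$

$$
A(x,z)\ge Q'+Q-e \tag{9}
$$

by induction on the sum of the two ranks. Each step increases $f$ by $O(\varepsilon)$ and $e$ by $O(\kappa)$. In particular, $f=O(\kappa)$ throughout. If one side has $\Gamma=0$, both bounds follow from subadditivity and monotonicity.

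*Step for (8).* Suppose $\alpha\ge\beta$. Gluing at $a$ gives $B(x,z)\le B(x,a)\vee\beta+O(\varepsilon)$, and induction applies. The case $\alpha'\ge\beta'$ is the same.

Now let $\beta>\alpha$ and $\beta'>\alpha'$. Put $s=Q'+Q-e$. By Lemma 2,

$$
\beta'+\beta-s=P'+P+e+O(\kappa). \tag{10}
$$

First suppose $\alpha\ge s-C\kappa$, or symmetrically $\alpha'\ge s-C\kappa$. Gluing at $a$ gives

$$
B(x,z)\le\max(\beta,\ B(x,a)+d(z))+O(\varepsilon).
$$

Insert (8) for $B(x,a)$. By (6), $B(a)+d(z)\le\beta+O(\varepsilon)$ and $P(a)+d(z)\approx P$. The remaining term satisfies $\beta'+f+d(z)\le\beta'+\beta-\alpha+f$, and is covered by (10).

Otherwise $\alpha,\alpha'<s-C\kappa$. Iterate $z\mapsto u$ until reaching a cut $z_1$ with $A(z_1)\ge B(z_1)$. The dual of (6) and Lemma 2 give

$$
Q(z_1)\ge Q-\kappa,\qquad \Gamma(z_1)\le\alpha,\qquad P(z_1)\le\alpha-Q+2\kappa.
$$

Define $x_1$ likewise. By induction, $A(x_1,z_1)\ge s-2\kappa$. Apply Lemma 1(c) with reference word $w'w$. It gives a site in $(x_1,z_1)$ of activity at least $s_1=s-2\kappa-\varepsilon$. Therefore

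$$
B(x,z)\le B(x,z_1)\oplus_{s_1}B(x_1,z)+\varepsilon.
$$

Each argument obeys (8) by induction. For large $C$, the bounds at $z_1$ and $x_1$ also give

$$
B(x,z_1)\le s_1\vee(\beta'+f),\qquad B(x_1,z)\le s_1\vee(\beta+f).
$$

The result of $\oplus_{s_1}$ exceeds both arguments only when both exceed $s_1$. It is then at most $\beta'+\beta-s+O(\kappa)$, and (10) applies.

*Step for (9).* If $\beta>\alpha$, then $Q\approx Q(u)$ and induction applies. The same holds on the left. We may thus assume $\alpha\ge\beta$ and $\alpha'\ge\beta'$, and use the bound (8) just proved.

If its third term is the largest, apply Lemma 1(a) at the junction. Together with Lemma 2, it gives

$$
A(x,z)\ge\alpha'+\alpha-(P'+P+e)-\varepsilon\ge Q'+Q-e-O(\kappa).
$$

If $\beta+f$ is the largest, apply Lemma 1(a) at $u$ instead:

$$
A(x,z)\ge A(x,u)+(A(u,z)-\beta)^+-O(\kappa).
$$

Induction and the dual of (6) give (9). The case of $\beta'+f$ is symmetric.

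There are at most $r$ steps. Equations (8) and (9), their duals and monotonicity prove (7). ∎

### E. The potential

Return to $\mathbb Z$, with unit recovery rates and $\Lambda^{-1}\le\lambda_x\le\Lambda$. From now on, $(x,z)$ denotes the word from site $x$ to bond $(z-1,z)$. Define

$$
V(x,z)=\ln\int_0^\infty\Pr[(x,0)\to(z,t)\text{ within }[x,z]]\,dt. \tag{11}
$$

This quantity is nondecreasing in every infection rate. Moreover, $|V|$, $A$ and $B$ are at most $C(z-x)$.

Let $w$ have length at most $N$. Attach weak bonds of rates $e^{-M}$ and $e^{-M'}$, where $M'\ge M$ are large multiples of $N$. Then

$$
B(\mathsf Jw\mathsf J')=M+M'-V(w)+O(1). \tag{12}
$$

Indeed, a first-moment bound shows that the crossing probability by time $t$ is at most $te^{V-M-M'}$. Conversely, let $Y$ be the total time for which one entering seed occupies the far end. It has mean $e^V$ and second moment at most $e^{CN}$. The seed exits with conditional probability $1-\exp(-e^{-M'}Y)$, whose mean is at least $\frac12e^{V-M'}$. By (5), its chance of living longer than $e^M$ is negligible in comparison. Attempts of duration $2e^M$ give the opposite bound.

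Let $w',w$ have total length at most $N$ and meet at $y$. Put $E_y=Cr^2\ln N$, with $r$ as in Lemma 3. Applying (7) to $\mathsf Jw'$ and $w\mathsf J$ gives

$$
|V(w'w)-V(w')-V(w)|\le E_y. \tag{13}
$$

Let $P,Q$ refer to probes on the left of a word, and $P',Q'$ to probes on the right. Up to $O(E_y)$, we also have

$$
\begin{aligned}
P(w'w)&=\max[P(w'),\ P(w)-V(w')],\\
P'(w'w)&=\max[P'(w),\ P'(w')-V(w)],\\
Q'(w')&=V(w')+P(w').
\end{aligned}\tag{14}
$$

The first two lines are (7) with one weak bond attached. The third is Lemma 2 for $\mathsf Jw'$, read from the right.

For a function $\Phi$, write

$$
\mathcal U_{x,z}\Phi=\max_{x\le s\le s'\le z}[\Phi(s')-\Phi(s)].
$$

Divide an interval of length $N$ into blocks of length $\ell$. Let $\Phi_\ell$ be the running sum of their potentials. On a single block, all quantities in (14) are $O(\ell)$.

Adding blocks one at a time, (13) and (14) identify $P$ with the largest fall of $\Phi_\ell$ from the left endpoint. They identify $P'$ and $Q'$ with the largest fall and rise ending at the right endpoint. The $O(\ell)$ terms enter only through maxima and do not accumulate. Equation (7) then gives, for all grid points $x\le z$,

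$$
|A(x,z)-\mathcal U_{x,z}\Phi_\ell|+|B(x,z)-\mathcal U_{x,z}(-\Phi_\ell)|\le C\Big(\ell+\sum_{y\text{ in the grid}}E_y\Big). \tag{15}
$$

Here each $E_y$ uses the ranks out to distance $N$ on both sides.

Finally, (14) and Lemma 2 give $V=\Gamma-P-P'=Q+Q'-\Gamma$, up to the errors at the two extremities. Hence $A-2B\le V\le2A-B$ to the same accuracy. In a homogeneous word, a record is at least as long as its prefix, so the rank is logarithmic in the length. By (4), for large $m$,

$$
V(0,m)\ge m/C\ \text{ (clean supercritical)},\qquad V(0,m)\le-m/C\ \text{ (clean subcritical)}. \tag{16}
$$

## IV. Critical behavior

### A. Counting records

We now use the environment (1). The spectral density $f$ of $g$ is comparable to $|k|^{\gamma-1}$, and $1/f$ has bounded variation. The Cameron-Martin norm, given by $\|\phi\|^2=\int_{-\pi}^{\pi}|\hat\phi|^2f^{-1}\,dk/2\pi$, therefore satisfies

$$
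\|1_I\|^2\le C|I|^\gamma,\qquad |\langle\delta_x,\delta_y\rangle|\le\frac C{1+|x-y|},\qquad|\phi_x|\le\|\phi\| \tag{17}
$$

for every interval $I$. The law of $g+\phi$ has density $\exp(\xi_\phi-\|\phi\|^2/2)$, where $\xi_\phi$ is centered Gaussian with variance $\|\phi\|^2$. For this formula, and for Gaussian isoperimetry and concentration, see Ref. [14].

Take two intervals of length at most $m$ at distance at least $dm$. Linear combinations of $g$ supported on them have correlation at most

$$
\varrho_d=Cd^{-\gamma}. \tag{18}
$$

To see this, sum by parts twice. The covariance kernel becomes a combination of products of indicators of subintervals, with total weight $O((dm)^{-\gamma})$. By (17) and Cauchy-Schwarz, each product contributes at most $Cm^\gamma$ to the correlation. A continuum version appears in Ref. [15].

Chen, Dafnis and Paouris [16] proved that $\mathbb E\prod_iF_i(X_i)\le\prod_i\|F_i(X_i)\|_q$ for nonnegative $F_i$, whenever the covariance of the jointly Gaussian vectors $X_i$ is at most $q$ times its block diagonal. For events in $k$ intervals separated as in (18), this gives

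$$
\mathbb P\Big(\bigcap_i\mathcal E_i\Big)\le\prod_i\mathbb P(\mathcal E_i)^{1/(1+k\varrho_d)}. \tag{19}
$$

**Lemma 4.** *The rank of a word of length $N$ has $L^2$ norm at most $C(\ln N)^2$. Hence $\mathbb EE_y\le C(\ln N)^5$.*

*Proof.* Sort the records by their dyadic length $m$. Put $X_j=A(jm,(j+2)m)$; the argument for $B$ is identical. A record of this size starting in the $j$th cell forces $X_j>X_i$ for all $0\le i\le j-2$. Only boundedly many disjoint ones start in each cell.

There are $O((\ln N)^2)$ dyadic pairs $(m,J)$. It therefore suffices to bound, uniformly in $L^2$,

$$
R_J=\#\{2J\le j<4J:\ X_j>\max_{0\le i<J}X_i\}.
$$

Let $U_j$ be the upper quantile of $X_j$, made uniform on $[0,1]$ by independent tie breaking. For $1/J\le s\le1$, let $Z(s)$ count the indices with $U_j\le s$ in a range of length comparable to $J$.

By (19), two indices at distance $d$ are both counted with probability at most $s^2J^{Cd^{-\gamma}}$. Split the sum over $d$ at a large constant $d_0$ and at $\sqrt J$, using the trivial bound $s$ for $d\le d_0$. This gives

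$$
\operatorname{Var}Z(s)\le C\big[sJ+(sJ)^2J^{-\gamma/4}\big].
$$

Thus $\mathbb P(Z(s)=0)\le C(sJ)^{-\gamma/4}$. Apply (19) to a large fixed number of well-separated subranges of $[0,J)$. For every $q$ we obtain

$$
\mathbb P\big(\min_{i<J}U_i>s\big)\le C_q(sJ)^{-q}. \tag{20}
$$

We also have $\mathbb EZ(s)^4\le C(sJ)^8$. For $s>J^{-1/2}$, this follows from $Z\le CJ$. For smaller $s$, choose in each quadruple of indices a maximal $J^{1/16}$-separated subset, of size $k$. There are two cases:

- All other indices lie within $d_0$ of the subset. There are $O(J^k)$ such quadruples, each of probability $O(s^k)$ by (19).
- Some index does not. There are $O(J^{k+3/16})$ such quadruples, each of probability at most $s^{k+1/2}\le s^kJ^{-1/4}$.

Since $R_J\le Z(\min_{i<J}U_i)$, a dyadic decomposition, Cauchy-Schwarz and (20) give $\mathbb ER_J^2\le C$. ∎

### B. Large-scale form of the potential

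Write $V_N=V(0,N)$. By (13) and Lemma 4, $\mathbb EV_N$ is additive up to $O((\ln N)^5)$. Summing these errors over dyadic subdivisions gives

$$
\mathbb EV_N=\mu N+O((\ln N)^5), \tag{21}
$$

locally uniformly in $\lambda$. In particular, $\mu$ is continuous in $\lambda$.

Define the response $\sigma_N=N^{-1}\partial_h\mathbb EV_N\ge0$. With $\phi=1_{[0,2N)}$, the Cameron-Martin formula gives

$$
2N(\sigma_{2N}-\sigma_N)=\mathbb E\big[(V_{2N}-V_N-V(N,2N))\,\xi_\phi\big].
$$

The factor multiplying $\xi_\phi$ is bounded in modulus by both $E_N$ and $CN$. Truncating at $|\xi_\phi|=N^{\gamma/2}\ln N$ bounds the right side by $CN^{\gamma/2}(\ln N)^6$. Along powers of two, there is thus a limit $\sigma\ge0$ with

$$
|\sigma_N-\sigma|\le CN^{-H}(\ln N)^6. \tag{22}
$$

**Lemma 5.** *Put $\Phi(x)=\mu x+\sigma W(x)$. For some $\eta>0$,*

$$
\mathbb E\max_{-N\le x\le z\le N}\Big(|A(x,z)-\mathcal U_{x,z}\Phi|+|B(x,z)-\mathcal U_{x,z}(-\Phi)|\Big)\le CN^{H-\eta}. \tag{23}
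$$

*Proof.* We follow the reduction principle for long-range dependent sequences [17]. Use (15) with a power of two $\ell$ of order $N^{1/4}$.

The linear Gaussian projection of a block potential is $\sum_xb_xg_x$, where $b_x\ge0$ and $\sum_xb_x=\ell\sigma_\ell$. The centered remainder has $L^2$ norm $O(\ell)$ and contains only Hermite polynomials of degree at least two. By (18), two remainders $d$ blocks apart have covariance $O(\ell^2\varrho_d^2)$.

The coefficients $b_x-\sigma_\ell$ sum to zero, and their absolute values sum to $O(\ell)$. Taking second differences of the kernel shows that the linear forms with these coefficients have covariance $O(\ell^2d^{-2})$.

Consequently, the variables

$$
V(j\ell,(j+1)\ell)-\mathbb EV_\ell-\sigma_\ell\big[W((j+1)\ell)-W(j\ell)\big]
$$

have covariance $O(\ell^2(1+d)^{-2\gamma})$. A sum of $k$ consecutive ones has $L^2$ norm $O(\ell k^{1-\gamma})$. By dyadic decomposition, their largest partial sum has mean $O(N^{1-3\gamma/4}\ln N)$.

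The errors from (15) and (21) have mean $O(N^{3/4}(\ln N)^5)$. Replacing $\sigma_\ell$ by $\sigma$ costs $O(N^H\ell^{-H}(\ln N)^6)$. Rounding endpoints to the grid costs $O(\ell\ln N)$, by monotonicity. Each error is smaller than $N^H$ by a power. ∎

### C. Dirty critical point

We next show that $\mu(\lambda_c)=0$.

A seed at the origin that is alive at time $t$ has either survived inside $(-N,N)$ or reached one of its ends. Hence

$$
\Pr(\text{seed alive at }t)\le\frac{e^{A(-N,N)}}t+te^{-B(-N,0)}+te^{-B(0,N)} \tag{24}
$$

for $t\ge1$. If $\mu<0$, take $t=e^{|\mu|N/2}$. By Lemma 5, the right side tends to zero in probability, so the process dies out.

If $\mu>0$, fix $H<H'<1$. By Lemma 5 and Borel-Cantelli, almost surely for all large $j$,

$$
A(2^j,2^{j+1})\ge\mu2^{j-1},\qquad B(0,2^{j+2})\le2^{jH'}.
$$

Put $t_j=\exp(2\cdot2^{jH'})$. By (5), the following events fail with summable probabilities:

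- The word $(2^j,2^{j+1})$ carries a path throughout $[0,t_{j+1}]$.
- The word $(0,2^{j+2})$ is crossed from left to right during $[t_j,t_{j+1}]$.

Each crossing passes the infection from one path to the next. A finite initial set therefore survives with positive probability, and so does a single seed.

Continuity of $\mu$ now gives $\mu(\lambda_c)=0$.

### D. Universality

Everything so far would allow $\sigma=0$. We now exclude this for every $c<1$. We compare the effect of a perturbation of the disorder with the size of the fluctuations, in the spirit of Aizenman and Wehr [18].

**Lemma 6.** *At $\lambda_c$, one has $\sigma>0$.*

*Proof.* Suppose $\sigma=0$, and let $N$ be a large power of two. Put $Y=V_N-\operatorname{median}V_N$.

*The fluctuations are small.* By (17), a uniform shift by $s$ dominates every Cameron-Martin shift of norm at most $s$. For an increasing event $\mathcal E$, Gaussian isoperimetry therefore gives

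$$
\partial_h\mathbb P(\mathcal E)\ge\sqrt{2/\pi}\,\min[\mathbb P(\mathcal E),1-\mathbb P(\mathcal E)].
$$

Integrate over the level sets of $V_N$ and use (22). This yields

$$
\mathbb E|Y|\le CN\sigma_N\le N^{\gamma/2+o(1)}. \tag{25}
$$

*One rare region has a large effect.* Assume $\lambda_c>\lambda_c^0$. Otherwise $c\lambda_c<\lambda_c^0$, and the same argument works with the signs reversed. Choose $5<b<1/\gamma$, and put

$$
m=\lceil(\ln N)^b\rceil,\qquad\phi_j=10\sqrt{\ln m}\;1_{[j,j+m)},\qquad0\le j\le N-m.
$$

In the environment $g+\phi_j$, the block $[j,j+m)$ is free of impurities except with probability $O(m^{-10})$. Its mean potential is then at least $m/C$, by (16). Its rank has second moment $O((\ln m)^2)$, since the rank is at most $2m$ on the exceptional event.

The words on either side are unchanged. Their ranks obey Lemma 4, and their mean potentials are $O((\ln N)^5)$ because $\mu=0$. Applying (13) at both extremities of the block gives, uniformly in $j$,

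$$
\mathbb EV_N(g+\phi_j)-\mathbb EV_N(g)\ge m/C-C(\ln N)^5\longrightarrow\infty. \tag{26}
$$

*A randomly placed rare region barely changes the disorder law.* Let $D_j$ be the density of $g+\phi_j$, and let $D$ be the average of the $D_j$. By (17), $\|\phi_j\|^2=o(\ln N)$, and

$$
\sum_j\big|e^{\langle\phi_i,\phi_j\rangle}-1\big|\le N^{o(1)}.
$$

The Gaussian moment formula and inclusion-exclusion give

$$
\mathbb E\prod_{k=1}^4(D_{j_k}-1)=\sum_{\mathcal G}\ \prod_{\{k,l\}\in\mathcal G}\big(e^{\langle\phi_{j_k},\phi_{j_l}\rangle}-1\big).
$$

The sum runs over graphs on four vertices with no isolated vertex. Each has at most two components. Summing over the indices gives $\mathbb E(D-1)^4\le N^{-2+o(1)}$.

The average over $j$ of the left side of (26) equals $\mathbb E[Y(D-1)]$. Since $|Y|\le CN$, Hölder's inequality and (25) give

$$
|\mathbb E[Y(D-1)]|\le(CN)^{1/4}(\mathbb E|Y|)^{3/4}\|D-1\|_4\le N^{-1/4+3\gamma/8+o(1)}.
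$$

This tends to zero, contradicting (26). ∎

### E. Lifetimes and density

At $\lambda_c$ we now have $\Phi=\sigma W$ with $\sigma>0$. Lemma 5 and self-similarity give (2) for $\theta=0$.

By (17), the shift $\theta L^{H-1}1_{[0,L)}$ has bounded Cameron-Martin norm. Errors that are $o(L^H)$ in probability therefore remain so under this shift. The shift adds $\theta L^{H-1}x$ to $W(x)$, which proves (2) for every $\theta$.

For the lower bound in (3), take $L=\lceil(\ln t)^{1/H}\rceil$. The first limit in (2) has unbounded support, so $\mathbb P(\tau_L\ge2t)$ stays bounded away from zero. On this event, (5) shows that one of the $L$ seeds survives until $t$ with probability at least $1/2$. Hence $LP_s(t)\ge C^{-1}$.

For the upper bound, consider the $J$ powers of two with $(\ln t)^{1/2}\le N\le\ln t$. Put

$$
\Delta_N=N^{-H}\max_{|x|\le N}|W(x)+N^{H-1}x|,\qquad F=\sum_N(1/5-\Delta_N)^+.
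$$

By self-similarity and the full support of $W$, $\mathbb EF\ge J/C$.

For $|x|\le N$, $|x'|\le N'$ and $N\le N'$, the covariance of $W(x)/N^H$ and $W(x')/N'^H$ is $O((N/N')^{1-H})$. Any choice of one such variable per scale thus has a covariance matrix of bounded norm. It follows that $F$ is $C\sqrt J$-Lipschitz in the Cameron-Martin norm. Gaussian concentration gives $\mathbb P(F=0)\le e^{-J/C}$, which is at most a negative power of $\ln t$.

By Markov's inequality, the error in (23) is at most $\sigma N^H/10$ at all these scales, except with probability $O((\ln t)^{-\eta/2})$. At a scale with $\Delta_N<1/5$, we then have

$$
A(-N,N)\le0.5\,\sigma N^H,\qquad B(-N,0),\ B(0,N)\ge0.7\,\sigma N^H.
$$

Apply (24) at time $\exp(0.6\,\sigma N^H)$, which is less than $t$ for large $t$. The survival probability is at most $3\exp(-0.1\,\sigma N^H)$. This proves (3) and completes the proof of the theorem. ∎

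## V. Conclusions

We have proved that the contact process with the disorder (1) and $\gamma<1/5$ obeys activated scaling for every impurity strength and concentration. The exponents $\psi$ and $\nu_\perp$ and the scaling law (2) depend only on $\gamma$. There is therefore no weak-disorder regime with continuously varying critical exponents. This establishes, for a correlated class of disorder, the kind of universality that Vojta and Dickison inferred from simulations.

The proof uses no clean critical exponent, so it does not rest on the Harris criterion. It shows instead that sufficiently frequent rare regions force an infinite-randomness critical point. A related dominance of rare regions is known for pinning models with correlated disorder [19].

Several cases remain open. The bound $\gamma<1/5$ comes from our $(\ln N)^5$ error estimate, and we expect the theorem to hold for all $\gamma<1$. We have bounded the logarithmic decay of the density but have not determined its exponent. Section III relies on time reversal, so it does not cover birth rates attached to sites. Finally, uncorrelated disorder produces homogeneous regions of length only $O(\ln N)$. These are too short for Lemma 6, and weak uncorrelated disorder will require a further idea.
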